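\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\sect}[1]{\begin{center}{\sc #1}\end{center}}
\newcommand{\head}[1]{\par\medskip{\sc #1}}
\newcommand{\note}[1]{\par\medskip{\it #1}}
\newcommand{\pf}{\par\smallskip\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\bf POSITIVE POLYNOMIALS IN CUMULANTS\\
AND ROTA'S SUM OF SQUARES PROBLEM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve Rota's problem of whether polynomial inequalities between cumulants
come from expectations of squares of polynomials in independent copies of the
random variable. We do so for joint cumulants of any number $r$ of variables
and in every even weight $n$.
Exact representations, with or without a denominator, exist for all
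inequalities only if $n=2$.
Every inequality is a limit of such representations if and only if $n=2$, or
$r=1$ and $n\leq 6$, or $(r,n)=(2,4)$.
For one variable we give explicit counterexamples, quadratic in the central
moments, in all even weights $n\geq 8$.
Every inequality is a quotient of two such limits if and only if $n=2$, or
$r=1$, or $(r,n)=(2,4)$.
For $r=1$, no finite list of denominators suffices, even in a fixed weight.
\end{abstract}

\sect{1. Introduction}

The cumulants $\kappa_2,\kappa_3,\ldots$ of a real random variable $X$ are
constrained by polynomial inequalities. The best known ones have a simple
explanation. If $X_1,X_2,\ldots$ are independent copies of $X$, then
$$
\kappa_2=\tfrac12\,\E(X_1-X_2)^2,
$$
$$
\kappa_2\kappa_4+2\kappa_2^3-\kappa_3^2
=\tfrac16\,\E\big[(X_1-X_2)(X_1-X_3)(X_2-X_3)\big]^2 .
$$
In the umbral calculus the copies $X_i$ are called {\it umbrae}, and
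polynomials in $\kappa_2,\kappa_3,\ldots$ are expectations of
translation-invariant polynomials in umbrae. Rota asked whether the positivity
of a polynomial in cumulants can always be accounted for by squares in this
way; see the discussion of cumulants in [R] and the paper of Rota and Shen
[R-S]. This is an analog of the question which Hilbert answered for forms
in [H].

The question can be made precise in several ways, and we settle four of them.
Let $p$ be a polynomial in the joint cumulants of order at least two of a
random vector in $\R^r$. Give a cumulant of order $j$ the weight $j$. Assume
that $p$ is homogeneous of weight $n$ and nonnegative for every distribution.
If $p\neq0$, then $n$ is even, as one sees by replacing $X$ by $-X$. An
{\it umbral sum of squares} is an expression
$$
\sum_l \E\, q_l(X_1,\ldots,X_k)^2,
$$
where the $q_l$ are translation-invariant real polynomials. One may ask whether
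$p$ is

\smallskip
(A) an umbral sum of squares,

(A$'$) a quotient of two umbral sums of squares,

(B) a limit of umbral sums of squares of weight $n$,

(C) a quotient of two limits of homogeneous umbral sums of squares.

\smallskip\noindent
The number of umbrae is not bounded in advance. Passing to the limit amounts
to allowing cumulants as coefficients of the $q_l$.

We show that (A) and (A$'$) hold for all $p$ only when $n=2$. Property (B)
holds for all $p$ exactly when
$$
n=2,\qquad\mbox{or}\qquad (r,n)\in\{(1,4),\,(1,6),\,(2,4)\}.
$$
Property (C) holds for all $p$ exactly when $n=2$, or $r=1$, or $(r,n)=(2,4)$.
For one variable, the first failure of (B) occurs in weight $8$. An example is
$$
\kappa_2\kappa_6+2\kappa_3\kappa_5-\kappa_4^2+9\kappa_2^2\kappa_4
+30\kappa_2\kappa_3^2+6\kappa_2^4\;\geq\;0 .
\eqno(1.1)
$$

The closest earlier work concerns polynomials in raw moments. For one variable
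these are the power mean inequalities. Blekherman and Riener [B-R] proved that
in degree $4$ they all come from sums of squares in the limit of many
variables. Acevedo and Blekherman [A-B] proved that this fails in every even
degree $n\geq6$. These results do not determine the answer for cumulants.
Translation invariance changes both of the cones being compared, and in weight
$6$ the answer turns out to be the opposite one.

Denominators were studied by Klep, Magron and Vol\v{c}i\v{c} [K-M-V]. They
solved Hilbert's 17th problem for polynomials in pseudo-moments, that is,
values of functionals which are positive on squares. The existence of a
denominator for $r=1$ is essentially a special case of their theorem, and we
include a short proof for completeness. We also use pseudo-moments, as they do,
to rule out denominators. The new content of this paper is the classification
for cumulants, in particular the positive cases $(1,6)$ and $(2,4)$, the
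counterexamples in all weights $n\geq8$, and the failure of (C) already for
$(3,4)$.

Section 2 introduces the relevant cones and describes the closure of the umbral
sums of squares. Exact representations are discussed in Section 3. Section 4
treats the low weights in which (B) holds, and Section 5 contains the
counterexamples for one variable. Denominators are the subject of Section 6.
The classification is assembled in Section 7.

\sect{2. Umbral sums of squares}

Fix $r\geq1$. By a {\it law} we mean a probability measure on $\R^r$ with all
moments finite. Its central moments are denoted by $m_\alpha$, where $\alpha$
is a multi-index. Thus $m_0=1$, and $m_\alpha=0$ if $|\alpha|=1$. Let
$$
\C=\R[m_\alpha:\ |\alpha|\geq2],
$$
graded by giving $m_\alpha$ the weight $|\alpha|$. For $|\alpha|\geq2$, the
cumulant $\kappa_\alpha$ is $m_\alpha$ plus a polynomial of weight $|\alpha|$
in central moments of lower order. Hence $\C$ is also the graded algebra of
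polynomials in the cumulants of order at least two. We work with central
moments throughout.

\head{Lemma 2.1.}
{\it For every $n$, the vectors $(m_\alpha)_{2\leq|\alpha|\leq n}$ of the
centered laws which are supported on the unit ball, and have a positive density
there, contain a nonempty open set.}

\pf
Let $\gamma$ be the uniform law on the ball. Let $H$ be the space of
polynomials of degree at most $n$ which are orthogonal in $L^2(\gamma)$ to all
polynomials of degree at most one. The linear map
$$
H\ni h\mapsto\Big(\int x^\alpha h\,d\gamma\Big)_{2\leq|\alpha|\leq n}
$$
is injective, so it is bijective by a count of dimensions. For small $h\in H$,
the measure $(1+h)\gamma$ is a law of the required kind.
\epf

In particular, an element of $\C$ is determined by its values at compactly
supported laws.

\head{Definition 2.2.}
Let $\C[Y]$ be the algebra of polynomials with coefficients in $\C$ in the
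coordinates of vectors $Y_1,Y_2,\ldots$, each coordinate having weight one.
Let $\E_i$ be the map which replaces $Y_i^\alpha$ by $m_\alpha$ in every
monomial. The composition of all the $\E_i$ is denoted by
$\E:\C[Y]\rightarrow\C$.

\medskip
These maps preserve weight. The value of $\E q$ at a law is the expectation of
$q$ when the $Y_i$ are independent centered copies of a vector with that law.
A real polynomial $q(X_1,\ldots,X_k)$ is {\it translation-invariant} if it is
unchanged when the same vector is added to all the $X_i$. In that case its
expectation is $\E q(Y_1,\ldots,Y_k)$.

\head{Definition 2.3.}
We introduce the following convex cones in $\C$:

\smallskip
(i) $P$ consists of the polynomials which are nonnegative at every law,

(ii) $S$ consists of the finite sums of elements $\E q^2$, where $q$ is a real
translation-invariant polynomial,

(iii) $T$ consists of the finite sums of elements $\E q^2$, where $q\in\C[Y]$.

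\smallskip\noindent
Their homogeneous elements of weight $n=2d$ form cones $P_{r,n}$, $S_{r,n}$ and
$T_{r,n}$ in a finite-dimensional space.

\medskip
Clearly $S\subset T\subset P$. The cone $T$ contains the squares of elements of
$\C$. It is closed under products, since the factors can be written in disjoint
sets of umbrae.

\head{Lemma 2.4.}
{\it If $q_l\in\C[Y]$ and $\sum_l\E q_l^2=0$, then all the $q_l$ vanish. If
$\sum_l\E q_l^2$ is homogeneous of weight $2d$, then all the $q_l$ are
homogeneous of weight $d$.}

\pf
Suppose that $q_l\neq0$. By Lemma 2.1, there is a law with a density at which
some coefficient of $q_l$ is nonzero. At this law $\E q_l^2>0$, which proves
the first assertion. For the second, apply the first to the components of the
$q_l$ of the highest weight which occurs, and then to those of the lowest.
\epf

\head{Proposition 2.5.}
{\it The cone $T_{r,2d}$ is the closure of $S_{r,2d}$.}

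\pf
Let $W$ be the finite-dimensional space of elements of weight $d$ in
$\C[Y_1,\ldots,Y_d]$. We first show that $T_{r,2d}$ is generated by the
elements $\E q^2$ with $q\in W$. For this we use Hoeffding's decomposition
[Ho]. Given $q\in\C[Y_1,\ldots,Y_k]$ of weight $d$ and
$A\subset\{1,\ldots,k\}$, put
$$
q_A=\prod_{i\in A}(1-\E_i)\prod_{i\notin A}\E_i\;q .
$$
Then $q=\sum_Aq_A$. If $i\in A\setminus A'$, then
$\E_i(q_Aq_{A'})=q_{A'}\E_iq_A=0$. Therefore
$$
\E q^2=\sum_A\E q_A^2 .
$$
The polynomial $q_A$ involves only the $Y_i$ with $i\in A$. It vanishes if
$|A|>d$, because $1-\E_i$ kills the monomials which do not contain $Y_i$.
After renaming the umbrae, each $q_A$ belongs to $W$.

Next we show that $T_{r,2d}$ is closed. For $p$ of weight $2d$, let
$\Lambda(p)$ be the integral of $p$ over a ball in the open set of Lemma 2.1,
with $n=2d$. As in Lemma 2.4, the quadratic form $q\mapsto\Lambda(\E q^2)$ is
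positive definite on $W$. Hence the set
$$
\{\E q^2:\ q\in W,\ \Lambda(\E q^2)=1\}
$$
is compact. Its convex hull is compact and lies in the hyperplane $\Lambda=1$,
so the cone which it generates is closed.

It remains to approximate $\E q^2$, where $q\in W$, by elements of $S_{r,2d}$.
Let $\bar X$ be the average of $X_{d+1},\ldots,X_{d+N}$. Define $q_N$ by making
in $q$ the substitutions
$$
Y_i\mapsto X_i-\bar X,\qquad
m_\alpha\mapsto\frac1N\sum_{j=d+1}^{d+N}(X_j-\bar X)^\alpha .
$$
This is a real translation-invariant form of degree $d$. By the law of large
numbers and bounded convergence, $\E q_N^2\rightarrow\E q^2$ at every compactly
supported law. Evaluations at such laws span the dual of the space of
polynomials of weight $2d$. Thus the coefficients converge as well.
\epf

\note{Remark.}
The four properties from the introduction can now be written as follows:

\smallskip
(A) $p\in S$,

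(A$'$) $\tau p=\sigma$ for some $\sigma,\tau\in S$ with $\tau\neq0$,

(B) $p\in T$,

(C) $\tau p=\sigma$ for some $\sigma,\tau\in T$ with $\tau\neq0$.

\smallskip\noindent
In (A$'$) and (C) it does not matter whether $\sigma$ and $\tau$ are required
to be homogeneous. By Lemma 2.4, we may replace them by their components of
highest weight.

\sect{3. Exact representations}

An umbral sum of squares is an integral of a fixed nonnegative function against
a product measure. It therefore takes comparable values at two laws with
comparable densities. This rules out exact representations beyond weight two.

\head{Theorem 3.1.}
{\it We have $P_{r,2}=S_{r,2}$. For every $r\geq1$ and every even $n\geq4$,
some $p\in P_{r,n}$ does not have property {\rm (A$'$)}.}

\pf
An element of $P_{r,2}$ has the form $\E F(Y_1)$, where $F$ is a quadratic
form. Testing it at the uniform law on $\{x,-x\}$ shows that $F\geq0$. Hence it
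equals $\frac12\E F(X_1-X_2)$ and belongs to $S$.

Now let $n=2d\geq4$, and let $m_2,m_4$ denote the central moments of the first
coordinate. The polynomial
$$
p=m_2^{d-2}(m_4-m_2^2)
$$
belongs to $P_{r,n}$. Suppose that $\tau p=\sigma$, where $\sigma,\tau\in S$
involve at most $k$ umbrae and $\tau\neq0$. Let $e$ be the first basis vector,
let $\Gamma$ be the standard Gaussian law, and put
$$
\mu=(1-\varepsilon)\big(\tfrac12\delta_e+\tfrac12\delta_0\big)
+\varepsilon\Gamma,\qquad
\nu=(1-\varepsilon)\big(\tfrac13\delta_e+\tfrac23\delta_0\big)
+\varepsilon\Gamma,
$$
where $0<\varepsilon<1$. Because of the Gaussian part, $\tau(\mu)>0$ and
$\tau(\nu)>0$. Since $\nu\leq2\mu$ and $\mu\leq2\nu$, we have
$$
\sigma(\nu)\leq2^k\sigma(\mu),\qquad \tau(\mu)\leq2^k\tau(\nu).
$$
Thus $p(\nu)\leq4^kp(\mu)$. As $\varepsilon\rightarrow0$, however, $p(\mu)$
tends to zero, while $p(\nu)$ tends to $(2/9)^{d-2}\cdot2/81$. This is a
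contradiction.
\epf

\sect{4. Inequalities of low weight}

For $r=1$ we shall use the Hankel determinants
$$
D_j=\det(m_{a+b})_{0\leq a,b\leq j}
=\frac1{(j+1)!}\,\E\prod_{1\leq a<b\leq j+1}(Y_a-Y_b)^2 .
\eqno(4.1)
$$
The second expression is Heine's formula, and it shows that $D_j\in S$. We also
need the truncated Hamburger theorem [C-F]. It states that if the matrix
$(m_{a+b})_{0\leq a,b\leq j}$ is positive definite, then $m_0,\ldots,m_{2j}$
are the moments of a finitely supported measure on $\R$.

\head{Proposition 4.1.}
{\it We have $P_{1,4}=T_{1,4}$ and $P_{1,6}=T_{1,6}$.}

\pf
Let $p=am_4+bm_2^2\in P$. Among laws with $m_2=1$, the moment $m_4$ takes all
values in $[1,\infty)$. Hence $a\geq0$ and $a+b\geq0$, so that
$$
p=a\,\E(Y_1^2-m_2)^2+(a+b)m_2^2\in T .
$$

Now let $p\in P_{1,6}$. A polynomial of weight $6$ is determined by its
restriction to $m_2=1$. With $u=m_3^2$, $v=m_4$ and $w=m_6$, this restriction
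has the form
$$
p=aw+bv+cu+e .
$$
Suppose that $v>1+u$ and $w>u+v^2$, and choose $m_5=m_3m_4+m_3$. Then the
polynomials
$$
1,\qquad y,\qquad y^2-m_3y-1,\qquad y^3-m_4y-m_3
$$
are orthogonal for the Hankel form. Their squared norms are $1$, $1$, $v-1-u$
and $w-u-v^2$. The Hankel matrix is therefore positive definite, and these
moments come from a law. By continuity, $p\geq0$ on the set
$$
u\geq0,\qquad v\geq1+u,\qquad w\geq u+v^2 .
$$
In particular, $a\geq0$. Put
$$
\lambda=\max(0,-a-c),\qquad g(v)=av^2+bv+e-\lambda(v-1).
$$
Then
$$
p=a(w-u-v^2)+g(v)+\lambda(v-1-u)+(a+c+\lambda)u .
$$
Take $w=u+v^2$, together with $u=v-1$ if $\lambda>0$ and $u=0$ otherwise. This
shows that $g\geq0$ on $[1,\infty)$. Expanding $g$ at a point $t$ where it
attains its minimum on this half-line, we get
$$
g(v)=a(v-t)^2+\beta(v-1)+\delta,\qquad \beta,\delta\geq0 .
$$
Substituting this and restoring the powers of $m_2$ gives
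\begin{eqnarray*}
p&=&a\,\E(Y_1^3-m_3-tm_2Y_1)^2+\beta\,\E\big[Y_1(Y_2^2-m_2)\big]^2\\
&&{}+\delta\,\E(m_2Y_1)^2+\lambda D_2+(a+c+\lambda)m_3^2 .
\end{eqnarray*}
All five coefficients are nonnegative, so $p\in T$.
\epf

For two variables we use the S-lemma [P-T]. If a real quadratic form $R$ is
nonnegative wherever a quadratic form $Q$ is nonnegative, and $Q$ takes a
positive value, then $R-\lambda Q$ is positive semidefinite for some
$\lambda\geq0$.

\head{Proposition 4.2.}
{\it We have $P_{2,4}=T_{2,4}$.}

\pf
Write $Y_1=(U,V)$ and $Y_2=(U',V')$, and let $C=(c_{ij})$ be the covariance
matrix. Every $p\in P_{2,4}$ has the form
$$
p=\E F(U,V)+R_0(C),
$$
where $F$ is a binary quartic form and $R_0$ is a quadratic form in the entries
of $C$. Evaluate $p$ at the law with mass $\varepsilon/2$ at each of the points
$\pm\varepsilon^{-1/4}x$ and the remaining mass at zero. Letting
$\varepsilon\rightarrow0$ gives $F(x)\geq0$. Since $T_{2,4}$ is closed, we may
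add a small multiple of $\E(U^2+V^2)^2$ to $p$ and assume that $F$ is positive
definite.

Both cones are invariant under invertible linear changes of coordinates. Factor
$F$ into two positive definite quadratic forms and diagonalize them
simultaneously. After rescaling the coordinates,
$$
F=U^4+2bU^2V^2+V^4,\qquad b\geq1 .
$$
A rotation through $\pi/4$ then brings $F$ to the form
$$
F=(U^2+V^2)^2+\beta(U^2-V^2)^2,\qquad \beta=(b-1)/2\geq0 .
$$
Consequently,
\begin{eqnarray*}
p&=&\E(U^2+V^2-c_{11}-c_{22})^2\\
&&{}+\beta\,\E(U^2-V^2-c_{11}+c_{22})^2+R(C)
\end{eqnarray*}
for another quadratic form $R$.

Every positive semidefinite $C$ is the covariance of a vector
$(\varepsilon_1\sqrt{c_{11}},\varepsilon_2\sqrt{c_{22}})$, where
$\varepsilon_1,\varepsilon_2$ are suitably correlated symmetric signs. At this
law the first two terms vanish, so $R(C)\geq0$. Since $R(-C)=R(C)$, we conclude
that $R(C)\geq0$ for every real symmetric $C$ with $\det C\geq0$. By the
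S-lemma, $R$ is a sum of squares of linear forms in $C$ plus a nonnegative
multiple of
$$
\det C=\tfrac12\,\E(UV'-U'V)^2 .
$$
Hence $p\in T$.
\epf

\sect{5. Quadratic inequalities in one variable}

In this section $r=1$. Let $K(x,y)$ be a symmetric form of degree $2d$ which is
divisible by $x^2y^2$. Then $\E K(Y_1,Y_2)$ is a linear combination of the
products $m_im_j$ with $i+j=2d$ and $i,j\geq2$, and it determines $K$. We first
obtain a pointwise condition on $K$ which is necessary for membership in $T$.
We then violate it by means of squares of functions which are not polynomials.

\head{Lemma 5.1.}
{\it If $\E K(Y_1,Y_2)\in T$, then $K(x,y)\geq0$ whenever $(xy)^d\geq0$.}

\pf
Write $\E K=\sum_l\E q_l^2$, where the $q_l\in\C[Y]$ have weight $d$. For a
monomial $u$ of weight $d$, let $a(u)$ be the number of its factors $m_j$,
counted with multiplicity. Let $V(u)$ be the set of umbrae which occur in it.
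For two such monomials, $\E(uv)$ is either zero or a product of exactly
$$
a(u)+a(v)+|V(u)\cup V(v)|
\eqno(5.1)
$$
moments.

The number (5.1) equals one only if $u=v=Y_i^d$ for some $i$. Thus the
coefficient of $m_{2d}$ in $\sum_l\E q_l^2$ is the sum of the squares of the
coefficients of the monomials $Y_i^d$ in the $q_l$. Since $m_{2d}$ does not
occur in $\E K$, none of these monomials occurs in any $q_l$.

Every remaining monomial $u$ satisfies $a(u)\geq1$ or $|V(u)|\geq2$. Therefore
(5.1) equals two in only two cases. Either $u=v=m_d$, or $a(u)=a(v)=0$ and
$V(u)=V(v)$ has two elements. Comparing the terms with two factors gives
$$
\E K=c\,m_d^2+\sum_j\E\,b_j(Y_1,Y_2)^2 ,
$$
where $c\geq0$ and the $b_j$ are real forms of degree $d$ divisible by $xy$.
It follows that
$$
K(x,y)=c\,(xy)^d+\tfrac12\sum_j\big(b_j(x,y)^2+b_j(y,x)^2\big),
$$
which proves the lemma.
\epf

\note{Example 1.}
Let
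$$
K(x,y)=x^2y^2\Big(\tfrac12(x^2-y^2)^2+xy(x^2+y^2)\Big).
$$
The difference $K(x,y)-2x|x|^3y|y|^3$ equals
$$
x^2y^2(x-y)^2\Big(\tfrac12(x+y)^2+xy\Big)\qquad\mbox{if } xy\geq0,
$$
$$
\tfrac12x^2y^2(x^2+y^2)(x+y)^2\qquad\mbox{if } xy\leq0 .
$$
It is nonnegative in both cases. Hence, at every law,
$$
\E K=m_2m_6+2m_3m_5-m_4^2\;\geq\;2\big(\E\,Y_1|Y_1|^3\big)^2\;\geq\;0 .
$$
In terms of cumulants, $\E K\geq0$ is the inequality (1.1). Since $K(1,-1)=-2$
and $d=4$, Lemma 5.1 shows that $\E K\notin T$.

\medskip
For odd $d$, Lemma 5.1 gives no condition at points with $xy<0$. To cover all
weights, we use kernels which are negative at a point of the positive quadrant.

\head{Theorem 5.2.}
{\it Let $d\geq4$, and let $e\in\{0,1\}$ have the same parity as $d$. Put
$$
K_d(x,y)=(xy)^{d-e-2}(x^2+y^2)^e\Big(50\,(2x^2-5xy+2y^2)^2-x^2y^2\Big).
$$
Then $\E K_d(Y_1,Y_2)$ belongs to $P_{1,2d}$ but not to $T_{1,2d}$.}

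\pf
The exponent $d-e-2$ is even and at least two. Thus $K_d$ is a symmetric form
of degree $2d$ divisible by $x^2y^2$. Since $K_d(2,1)<0$, Lemma 5.1 shows that
$\E K_d\notin T$.

If $xy\leq0$, then $2x^2-5xy+2y^2\geq9|xy|$, so $K_d(x,y)\geq0$. We claim that
$$
K_d(x,y)\geq6\,(xy)^d\cos\big(\pi\log_2(x/y)\big)\qquad\mbox{if } xy>0 .
\eqno(5.2)
$$
By symmetry we may assume that $x/y=2^t$ with $t\geq0$. Put
$s=2^t+2^{-t}\geq2$. After division by $(xy)^d$, the claim becomes
$$
s^e\big(50(2s-5)^2-1\big)\geq6\cos\pi t .
$$
If $2/3\leq t\leq4/3$, then $s<3$ and $\cos\pi t\leq-1/2$. The left side is at
least $-3$ and the right side is at most $-3$. For all other $t\geq0$ we have
$s<9/4$ or $s>11/4$. Then $|2s-5|>1/2$, and the left side exceeds $11$. This
proves (5.2).

Let $\omega=\pi/\ln2$, and put $\varphi_\pm(x)=|x|^{d+i\omega}$ if $\pm x>0$
and $\varphi_\pm(x)=0$ otherwise. The two estimates above combine to give
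$$
K_d(x,y)\geq6\,{\rm Re}\Big(\varphi_+(x)\overline{\varphi_+(y)}
+\varphi_-(x)\overline{\varphi_-(y)}\Big)
$$
for all real $x,y$. Integrating, we obtain at every law
$$
\E K_d\geq6\,|\E\varphi_+(Y_1)|^2+6\,|\E\varphi_-(Y_1)|^2\geq0 .
$$
\epf

\sect{6. Denominators}

For one variable, a denominator removes the obstruction of Section 5. We use
the Krivine--Stengle Positivstellensatz [B-C-R, Theorem 4.4.2] in the following
form. Suppose that a polynomial system $g_1\geq0,\ldots,g_s\geq0$, $g\neq0$ has
no real solution. Then $A+g^{2k}=0$ for some $k\geq0$, where $A$ is a sum of
squares multiplied by products of the $g_j$.

\head{Theorem 6.1.}
{\it If $r=1$, then every $p\in P$ has property {\rm (C)}.}

\pf
Let $p\neq0$ be a polynomial in $m_2,\ldots,m_{2d}$. By the truncated Hamburger
theorem, $p\geq0$ on the nonempty open set $\Omega$ where $D_1,\ldots,D_d$ are
positive. Put $g=pD_1\cdots D_d$. The system
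$$
D_1\geq0,\ \ldots,\ D_d\geq0,\qquad -p\geq0,\qquad g\neq0
$$
has no real solution. Hence
$$
A_1p=A_0+g^{2k},
$$
where $A_0$ and $A_1$ are sums of squares multiplied by products of the $D_j$.
By (4.1), both $A_1$ and the right side belong to $T$. The right side is
positive at the points of $\Omega$ where $p\neq0$, so $A_1\neq0$.
\epf

The denominator has to depend on $p$. Reznick [Re] proved a result of this kind
for ordinary forms. Our argument uses the classical device of a bad point,
built from the Motzkin form
$$
M(t_1,t_2,t_3)=t_1^4t_2^2+t_1^2t_2^4+t_3^6-3t_1^2t_2^2t_3^2 .
$$
This form is nonnegative and is not a sum of squares of polynomials [C-L].

\head{Proposition 6.2.}
{\it Let $r=1$, and let $\tau_1,\ldots,\tau_s$ be nonzero elements of $T$.
There is $p\in P_{1,48}$ such that $\tau_jp\notin T$ for every $j$.}

\pf
By Lemma 2.1, there is a law $\mu$ with a density at which all the $\tau_j$ are
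nonzero, and hence positive. For $i=1,2,3$, put
$$
t_i=\frac{m_{2i+2}}{m_2^{i+1}}-\frac{m_{2i+2}(\mu)}{m_2(\mu)^{i+1}} .
$$
Then $p=m_2^{24}M(t_1,t_2,t_3)$ is a polynomial of weight $48$, and it belongs
to $P$.

Suppose that $\tau_jp=\sum_l\E q_l^2$, where the $q_l$ involve $k$ umbrae and
have degree at most $N$ in each. Fix all moments other than $m_4,m_6,m_8$ at
their values for $\mu$. The three remaining moments are then affine functions
of $t=(t_1,t_2,t_3)$. The Hankel matrix $H(t)=(m_{a+b})_{0\leq a,b\leq N}$ is
positive definite at $t=0$. Near this point it has a Cholesky factorization
$H(t)=L(t)^{\top}L(t)$ with $L$ real analytic. If $c_l(t)$ is the vector of
coefficients of $q_l$, then
$$
\E q_l^2=\|L(t)^{\otimes k}c_l(t)\|^2 .
$$
Thus $\tau_jp$ is a finite sum of squares of analytic functions near $t=0$. The
lowest nonzero homogeneous term of its Taylor series is therefore a sum of
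squares of forms. But this term is $\tau_j(\mu)\,m_2(\mu)^{24}M(t)$, which is a
contradiction.
\epf

For several variables, denominators need not exist at all. To transfer the
classical examples to cumulants, we make an even polynomial homogeneous by
means of the total variance.

\head{Proposition 6.3.}
{\it Suppose that $f$ is a nonnegative polynomial on $\R^r$, of degree at most
$n=2d$, which satisfies $f(-x)=f(x)$ and is not a sum of squares of
polynomials. Then some $p\in P_{r,n}$ does not have property {\rm (C)}.}

\pf
The sums of squares of degree at most $n$ form a closed cone, by the
compactness argument of Proposition 2.5. Hence there is a linear functional
$\ell$ on the polynomials of degree at most $n$ which is nonnegative on squares
and has $\ell(f)<0$. Add a small multiple of the Gaussian expectation, average
under $x\mapsto-x$, and normalize. We may then assume that $\ell(1)=1$, that
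$\ell$ vanishes on monomials of odd degree, and that $\ell$ is positive on
nonzero squares.

We extend $\ell$ to all polynomials, preserving these properties. Suppose that
it is defined up to degree $2j$. Let it be zero in degree $2j+1$, and $\lambda$
times the Gaussian expectation in degree $2j+2$. The new Gram matrix has two
positive definite diagonal blocks, the second of which is proportional to
$\lambda$. Its other entries do not depend on $\lambda$. It is therefore
positive definite for large $\lambda$.

Let $f_{2j}$ be the homogeneous components of $f$, and define
$$
v=\frac{\E|Y_1|^2}{\ell(|x|^2)},\qquad
p=\sum_{j=0}^dv^{d-j}\,\E f_{2j}(Y_1).
$$
This polynomial has weight $n$. At a law with $v>0$ it equals
$v^d\,\E f(Y_1/\sqrt v)$, and at a law with $v=0$ it vanishes. Thus
$p\in P_{r,n}$. On the other hand, the substitution $m_\alpha=\ell(x^\alpha)$
gives $v=1$ and $p=\ell(f)<0$.

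Suppose that $\tau p=\sigma$, where $\sigma,\tau\in T$ and $\tau\neq0$. Choose
$N\geq d$ which bounds the weights of all the monomials in the polynomials
squared in $\sigma$ and $\tau$. Consider the real vectors
$(m_\alpha)_{2\leq|\alpha|\leq2N}$ for which $p<0$ and the matrix
$$
H=(m_{\alpha+\beta})_{|\alpha|,|\beta|\leq N}
$$
is positive definite. They form an open set, which is nonempty because of
$\ell$. Choose a point of this set at which $\tau\neq0$. There, each term
$\E q^2$ of $\sigma$ or $\tau$ is a value of the quadratic form given by a
tensor power of $H$. Hence $\sigma\geq0$ and $\tau>0$ at this point, which
contradicts $p<0$.
\epf

\note{Example 1.}
The polynomial $M(x_1,x_2,1)$ is even, nonnegative and of degree $6$. It is not
a sum of squares, also when regarded as a polynomial in more variables. Thus
Proposition 6.3 applies whenever $r\geq2$ and $n\geq6$.

\note{Example 2.}
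The Choi--Lam form
$$
w^4+x^2y^2+y^2z^2+z^2x^2-4xyzw
$$
is nonnegative and is not a sum of squares [C-L]. Make the invertible
substitution $x=u+t$, $y=u-t$, and then set $t=1$. Since the form is symmetric
in $x$ and $y$, the result is an even polynomial, namely
$$
f(u,z,w)=w^4+(u^2-1)^2+2z^2(u^2+1)-4(u^2-1)zw .
$$
It is nonnegative. It is not a sum of squares, since otherwise its
homogenization would be one. Thus Proposition 6.3 applies whenever $r\geq3$ and
$n\geq4$.

\sect{7. Classification}

\head{Theorem 7.1.} ({\sc Solution of Rota's problem})
{\it Let $r\geq1$, and let $n\geq2$ be even.

\smallskip
{\rm (i)} Every $p\in P_{r,n}$ is an umbral sum of squares if and only if
$n=2$. The same holds for quotients of umbral sums of squares.

{\rm (ii)} Every $p\in P_{r,n}$ is a limit of umbral sums of squares of weight
$n$ if and only if $n=2$ or $(r,n)\in\{(1,4),(1,6),(2,4)\}$.

{\rm (iii)} Every $p\in P_{r,n}$ is a quotient of two limits of homogeneous
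umbral sums of squares if and only if $n=2$, or $r=1$, or $(r,n)=(2,4)$.}

\pf
Part (i) is Theorem 3.1. By Proposition 2.5, the limits in (ii) and (iii) are
the homogeneous elements of $T$.

The positive cases of (ii) follow from Theorem 3.1 and Propositions 4.1 and
4.2. These cases, together with Theorem 6.1, give the positive cases of (iii).

The pairs excluded in (iii) are those with $r\geq2$, $n\geq6$ and those with
$r\geq3$, $n=4$. For them, Proposition 6.3 and the two examples following it
give a polynomial without property (C). Such a polynomial does not have
property (B) either. The only other pairs excluded in (ii) have $r=1$ and
$n\geq8$, and they are covered by Theorem 5.2.
\epf

\head{Corollary 7.2.}
{\it Every interior point of $P_{r,n}$ is an umbral sum of squares if and only
if $n=2$ or $(r,n)\in\{(1,4),(1,6),(2,4)\}$.}

\pf
A convex set in a finite-dimensional space has the same interior as its
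closure. This gives the assertion in the listed cases. Conversely, $P_{r,n}$
has nonempty interior, since every monomial of weight $n$ in the central
moments is bounded in absolute value by $\E|Y_1|^n$, by H\"older's inequality.
Hence $P_{r,n}$ is the closure of its interior. If this interior is contained
in $S_{r,n}$, then $P_{r,n}=T_{r,n}$, and Theorem 7.1(ii) applies.
\epf

\sect{REFERENCES}

\noindent
[A-B] {\sc J.~Acevedo, G.~Blekherman}, ``Power mean inequalities and sums of
squares'', preprint, 2023.\\[3pt]
[B-C-R] {\sc J.~Bochnak, M.~Coste, M.-F.~Roy}, {\it Real Algebraic Geometry},
Springer, Berlin, 1998.\\[3pt]
[B-R] {\sc G.~Blekherman, C.~Riener}, ``Symmetric non-negative forms and sums
of squares'', {\it Discrete Comput. Geom.} {\bf 65} (2021), 764--799.\\[3pt]
[C-F] {\sc R.~Curto, L.~Fialkow}, ``Recursiveness, positivity, and truncated
moment problems'', {\it Houston J. Math.} {\bf 17} (1991), 603--635.\\[3pt]
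[C-L] {\sc M.-D.~Choi, T.-Y.~Lam}, ``Extremal positive semidefinite forms'',
{\it Math. Ann.} {\bf 231} (1977), 1--18.\\[3pt]
[H] {\sc D.~Hilbert}, ``\"Uber die Darstellung definiter Formen als Summe von
Formenquadraten'', {\it Math. Ann.} {\bf 32} (1888), 342--350.\\[3pt]
[Ho] {\sc W.~Hoeffding}, ``A class of statistics with asymptotically normal
distribution'', {\it Ann. Math. Statist.} {\bf 19} (1948), 293--325.\\[3pt]
[K-M-V] {\sc I.~Klep, V.~Magron, J.~Vol\v{c}i\v{c}}, ``Sums of squares
certificates for polynomial moment inequalities'', preprint, 2023.\\[3pt]
[P-T] {\sc I.~P\'olik, T.~Terlaky}, ``A survey of the S-lemma'',
{\it SIAM Rev.} {\bf 49} (2007), 371--418.\\[3pt]
[Re] {\sc B.~Reznick}, ``On the absence of uniform denominators in Hilbert's
17th problem'', {\it Proc. Amer. Math. Soc.} {\bf 133} (2005),
2829--2834.\\[3pt]
[R] {\sc G.-C.~Rota}, ``Twelve problems in probability no one likes to bring
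up'', in {\it Algebraic Combinatorics and Computer Science}, Springer, Milan,
2001, 57--93.\\[3pt]
[R-S] {\sc G.-C.~Rota, J.~Shen}, ``On the combinatorics of cumulants'',
{\it J. Combin. Theory Ser. A} {\bf 91} (2000), 283--304.

\end{document}
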